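\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\newcommand{\KK}{\mathrm K}
\newcommand{\nome}{\mathfrak n}
\newcommand{\eps}{\varepsilon}

\title{A signed enumeration of quarter plane loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Albert and Bousquet-Mélou made three conjectures on quarter plane loops with a weight $a$ on each North-West or East-South corner. We prove the two that concern the radius of convergence, in the whole range $a\geq-1$, by finding the asymptotic behaviour of the weighted number of loops. The critical exponent is discontinuous at $a=-\frac12$.

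The remaining conjecture says that the weighted number of loops of length $2n$ is a polynomial in $a+1$ with nonnegative coefficients. We prove that all but $o(n)$ of these coefficients are positive. The method is to replace corners by signed diagonal steps, and then to cancel the unit steps by a change of operators.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{quarter plane loop} is a walk in $\mathbb N^2$ from the origin to itself, with unit steps N, S, E, W. It is classical that there are $C_nC_{n+1}$ loops of length $2n$, where $C_n$ is the Catalan number. A \emph{corner} is a factor NW or ES. Albert and Bousquet-Mélou \cite{AB} reduced the enumeration of permutations sortable by two parallel stacks to that of loops with a weight $a$ per corner. It will be convenient to put $c=a+1$ and $b=a-1$.

\begin{defn}
Let $Q_n(c)$ be the sum of $(c-1)^{\text{number of corners}}$ over the loops of length $2n$, and let $Q(c,u)=\sum_{n\ge0}Q_n(c)u^n$. For $c\geq0$, let
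\[
\rho(c)=\frac{1-c}{2(2-c)^2}\quad\text{if }c\leq\tfrac12,\qquad
\rho(c)=\frac1{(2+\sqrt{2c})^2}\quad\text{if }c\geq\tfrac12 .
\]
\end{defn}

For example $Q_1=2$, $Q_2=6+2c$ and $Q_3=22+20c+2c^2$. At $c=0$ we get a signed enumeration, equal to $\sum_i\binom niC_iC_{n-i}$; see \cite{AB}, and Kuszmaul \cite{Ku} for a refinement. In our notation, Conjectures 10, 11 and 12 of \cite{AB} are the following.
\begin{itemize}
\item[(C1)] The polynomials $Q_n(c)$ have nonnegative coefficients.
\item[(C2)] For $c\geq0$, the radius of convergence of $Q(c,\cdot)$ is $\rho(c)$.
\item[(C3)] For $c\geq\frac23$, the series $\partial Q/\partial u$ converges at $u=\rho(c)$.
\end{itemize}

Analogs of the first two are proved in \cite{AB} for loops in the plane and in the half plane. Elvey Price and Guttmann \cite{EG} studied the quarter plane numerically. They found agreement for $c>\frac12$ with a critical exponent conjectured by Raschel, and they observed an unexpected exponent $\frac34$ at $c=\frac12$. Elvey Price \cite{EP} later proved one consequence of the conjectures without using them, namely that deques and two parallel stacks have the same growth rate. When $c\geq2$, the loops can be seen as walks with nonnegative step weights, the setting of Denisov and Wachtel \cite{DW}. That description has negative weights when $c<2$, and when $c<1$ the loops themselves are signed.

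\begin{thm}\label{th1}
For every $c\geq0$ there is $\kappa(c)>0$ such that
\[
Q_n(c)\sim\kappa(c)\,\rho(c)^{-n}\,n^{-1-p(c)},\qquad
p(c)=\begin{cases}
\pi/\arccos\big(\frac{-c}{1-c}\big)&\text{if }0\leq c<\frac12,\\
\frac34&\text{if }c=\frac12,\\
\pi/\arccos\big(1-\sqrt{2/c}\,\big)&\text{if }c>\frac12.
\end{cases}
\]
In particular (C2) and (C3) are true, and $\partial Q/\partial u$ converges at $u=\rho(c)$ if and only if $c\neq\frac12$.
\end{thm}

We do not prove (C1) in full. We prove the domain of convergence that it predicts, and the positivity of almost all coefficients.

\begin{thm}\label{th2}
Let $r\geq0$. The series $Q(c,u)$ extends holomorphically to a neighbourhood of every point of the polydisc $|c|\leq r$, $|u|\leq\rho(r)$, other than $(r,\rho(r))$.
\end{thm}

\begin{thm}\label{th3}
Let $\delta>0$ and let $n$ be large enough. Then $[c^k]Q_n(c)>0$ for all $k$ such that $0\leq k\leq(1-\delta)n$ and $|k-\frac n3|\geq\delta n$.
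\end{thm}

Theorems \ref{th1} and \ref{th3} rest on a closed formula. Let $m$ and $v$ be the power series in $c$ and $u$ defined by
\begin{equation}\label{mv}
m=\frac{2cu}{1-v},\qquad v=\frac{4u}{1-m},
\end{equation}
and put
\[
m_0=1-v,\quad m_1=m,\quad m_2=m-v,\qquad A=m_0^2-m_2^2,\quad B=m_0^2-m_1^2 .
\]
We will see that $A,B>0$ when $c\geq0$ and $0<u<\rho(c)$. Let
\[
W=\frac1\pi\int_0^\pi\frac{d\phi}{\sqrt{A\sin^2\phi+B\cos^2\phi}} .
\]
Let $(\Lambda,\Lambda',s_0,\pm)$ be $(A,B,m_2,+)$ if $A>B$, and $(B,A,-m_1,-)$ if $A<B$. With $D(s)=(s^2+\Lambda)(s^2+\Lambda-\Lambda')$, define
\[
\omega=\int_{-\infty}^\infty\frac{ds}{\sqrt{D(s)}},\quad
\omega'=\int_{s_0}^\infty\frac{ds}{\sqrt{D(s)}},\qquad
q=\pm e^{-\omega/W},\quad t=\pm e^{-\omega'/W}.
\]
If $A=B$ we put $q=t=0$.

\begin{thm}\label{th4}
For $c\geq0$ and $0<u<\rho(c)$,
\begin{equation}\label{main}
Q(c,u)=2-c+\frac1{u^2W^3}\sum_{n\geq1}\frac{n^2q^n}{1-q^{2n}}\cdot\frac{1-t^n}{1+t^n}.
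\end{equation}
\end{thm}

The first step of the proof follows an idea in the work of Josuat-Vergès \cite{JV} on $q$-Euler numbers. There, a condition on two consecutive steps of a path is traded for a long step of negative weight. Unwanted steps are cancelled, the operators of a Matrix Ansatz are replaced by simpler ones, and after a Catalan factor is removed as in Penaud \cite{Pe}, what remains is a Lambert series. Our later steps resemble these, with two stacks instead of one, the series $m$ and $v$ taking the place of the Catalan factor. The elliptic uniformization in Section \ref{sec4} is the method of Fayolle, Iasnogorodski and Malyshev \cite{FIM}. See \cite{BBR,EP2} for its use in enumeration.

Section \ref{sec2} sets up the operators. Theorems \ref{th2}, \ref{th4}, \ref{th1} and \ref{th3} are then proved, in this order, in Sections \ref{sec3} to \ref{sec6}.

\section{Notation and preliminaries}\label{sec2}

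\subsection{Corners as diagonal steps}
Let $H^2$ be the Hardy space of the bidisc, with orthonormal basis $(X^iY^j)_{i,j\geq0}$. For a Laurent polynomial $K$, the operator $T_K$ multiplies by $K$ and then deletes the monomials with a negative exponent. On the torus we write $X=e^{i\theta_1}$, $Y=e^{i\theta_2}$, $C_j=\cos\theta_j$ and $S_j=\sin\theta_j$. Since $\langle T_Kf,f\rangle$ is the mean of $|f|^2K$, the operator $T_K$ is invertible whenever $0$ is outside the convex hull of the values of $K$ on the torus.

A corner has weight $1+b$, so we may either ignore it or mark it with weight $b$. Corners do not overlap. A marked corner is a diagonal step, and its middle point lies in $\mathbb N^2$ as soon as its two ends do. With $x^2=u$, the steps are thus encoded by
\begin{align*}
K&=1-x(X+X^{-1}+Y+Y^{-1})-bu(XY^{-1}+X^{-1}Y)\\
&=1-2x(C_1+C_2)-2bu(C_1C_2+S_1S_2).
\end{align*}
For small $u$, the function $F=T_K^{-1}1$ satisfies $F(0,0)=Q$. Keeping track of the deleted monomials gives the functional equation of \cite{AB}:
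\begin{equation}\label{kernel}
XYK\,F=XY-G(X)-G(Y),\qquad G(X)=xX(1+bxX)F(X,0).
\end{equation}

\subsection{The series $m$ and $v$}
Both series have nonnegative coefficients. Put $R=m_0-m_1=1-m-v$. From \eqref{mv} we get
\begin{gather}
m_2=2bu,\qquad m_0+m_1=1+2bu,\qquad m_0m_1=2cu,\label{sym}\\
R^2=\big(1-(2+\sqrt{2c})^2u\big)\big(1-(2-\sqrt{2c})^2u\big),\notag\\
A=(1-m)(1+m-2v)=1-m^2-8u,\qquad B=(1+2bu)R.\notag
\end{gather}

\begin{lem}\label{real}
Let $c\geq0$. The series $m$ and $v$ converge at $u=\rho(c)$, and $A,B,R>0$ for $0\leq u<\rho(c)$. At $u=\rho(c)$:
\begin{itemize}
\item if $c<\frac12$, then $A=0<B$, $R>0$, $\partial_uA<0$ and $m_1/m_0=c/(1-c)$;
\item if $c\geq\frac12$, then $B=R=0$ and $m_2/m_0=1-\sqrt{2/c}$, and $A>0$ unless $c=\frac12$, in which case $A=0$.
\end{itemize}
\end{lem}

\begin{proof}
We have $m_0,m_1=\frac12(1+2bu\pm R)$. So $m$ and $v$ converge and are nondecreasing up to $u_0=(2+\sqrt{2c})^{-2}$, and $R,B>0$ before $u_0$. At $u_0$ we have $m+v=1$, hence $v^2=4u_0$ and $m^2=2cu_0$. This gives $m=\sqrt{2c}/(2+\sqrt{2c})$ and the value of $m_2/m_0$.

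The function $A$ is decreasing, and at $u_0$ it equals $(1-m)(3m-1)$, which has the sign of $c-\frac12$. If $c<\frac12$, it has a zero before $u_0$. There $2v=1+m$, so \eqref{mv} gives $m=c/(2-c)$, $m_0=(1-c)/(2-c)$ and $u=\rho(c)$.
\end{proof}

\subsection{Cancelling the unit steps}
Let
\[
L=m_0-m_1C_1C_2-m_2S_1S_2 .
\]
This encodes a walk with diagonal steps only. When $|v|<|1-m|$, let $z$ be such that $|z|<1$ and $4z^2/(1+z^2)^2=v/(1-m)$, and put $e_z=1/((1-zX)(1-zY))$.

\begin{prop}\label{diag}
For small $u$, we have $Q=(1-z^2)^4\,(T_L^{-1}e_z)(z,z)$.
\end{prop}

\begin{proof}
The right-hand side is even in $z$, because $L(-X,-Y)=L(X,Y)$. So both sides are holomorphic in $(c,u)$, and we may assume that $c,u,z>0$ and $x=-\sqrt u$.

Let $\tilde X=(X+z)/(1+zX)$, define $\tilde Y$ likewise, and put $\varsigma=2z/(1+z^2)$. On the torus,
\[
\tilde C_j=\frac{C_j+\varsigma}{1+\varsigma C_j},\qquad \tilde S_j=J_jS_j,\qquad
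J_j=\frac{d\tilde\theta_j}{d\theta_j}=\frac{\sqrt{1-\varsigma^2}}{1+\varsigma C_j}.
\]
From $\varsigma^2=v/(1-m)$ we get
\[
m_0-m_1\varsigma^2=1-\varsigma^2,\quad
\varsigma(m_0-m_1)=2\sqrt u\,(1-\varsigma^2),\quad
m_1-m_0\varsigma^2=m_2(1-\varsigma^2).
\]
These three identities say that
\begin{equation}\label{LK}
L(\tilde X,\tilde Y)=J_1J_2\,K(X,Y).
\end{equation}

Now put $\tilde f(\tilde X,\tilde Y)=f(X,Y)\frac{dX}{d\tilde X}\frac{dY}{d\tilde Y}$. The map $f\mapsto\tilde f$ is a bijection of $H^2$. It satisfies $\langle T_L\tilde f,\tilde f\rangle=\langle T_Kf,f\rangle$ by \eqref{LK}, and $f(0,0)=(1-z^2)^2\tilde f(z,z)$. To conclude, apply the formula
\[
\langle T^{-1}e,e\rangle=\sup_f\frac{|\langle f,e\rangle|^2}{\langle Tf,f\rangle},
\]
valid for positive invertible $T$, to $(T_K,1)$ and to $(T_L,e_z)$.
\end{proof}

\section{The domain of convergence}\label{sec3}

We start with the proof of Theorem \ref{th2}.

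\begin{proof}
Let $m_*$ and $v_*$ be the values of $m$ and $v$ at $(r,\rho(r))$, and let $(c,u)$ be another point of the polydisc. If $r>0$ then $|m|<m_*$, because the monomials $cu$ and $cu^2$ both occur in $m$. If $r=0$ then $m=0$ and $|v|\leq\frac12$. In both cases $|m|+|v|<1$. So $R\neq0$, and $m$, $v$, $z^2$ are holomorphic near $(c,u)$, with $|z|<1$. By Proposition \ref{diag}, it remains to show that $T_L$ is invertible.

Write $L=1-v\sigma-m\nu$, where $\sigma=1-S_1S_2$ and $\nu=C_1C_2+S_1S_2$. Let $\Sigma\subset[0,2]\times[-1,1]$ be the convex hull of the values of $(\sigma,\nu)$ on the torus. We need that
\begin{equation}\label{nonzero}
(1-m)(1-v\sigma-m\nu)=(1-m)(1-m\nu)-4u\sigma
\end{equation}
has no zero on $\Sigma$. This is clear if $r=0$, since then $m=0$, $|u|\leq\frac18$ and $u\neq\frac18$.

Suppose $r>0$. At $(r,\rho(r))$ we have $m_0\geq\max(|m_1|,|m_2|)$ by Lemma \ref{real}. Since $|C_1C_2|+|S_1S_2|\leq1$, the expression \eqref{nonzero} is nonnegative on $\Sigma$ at that point. Now observe that
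\[
\frac1{(1-m)(1-m\nu)}=\sum_{j\geq0}(1+\nu+\dots+\nu^j)\,m^j
\]
has nonnegative coefficients even when $\nu$ is negative, and that the coefficient of $m^2$ is positive. Therefore
\[
|(1-m)(1-m\nu)|>(1-m_*)(1-m_*\nu)\geq4\rho(r)\sigma\geq4|u|\sigma. \qedhere
\]
\end{proof}

\section{The Lambert series}\label{sec4}

We use standard facts on elliptic functions \cite[Chapters 20--22]{WW}. The nome $\nome(k^2)=e^{-\pi\KK'/\KK}$ is holomorphic for $k^2\notin[1,\infty)$, and
\begin{equation}\label{nome}
\nome(k^2)=\frac{k^2}{16}+O(k^4),\qquad\nome\Big(\frac{k^2}{k^2-1}\Big)=-\nome(k^2).
\end{equation}
For the modulus $k^2=\Lambda'/\Lambda$, the substitution $s=\sqrt\Lambda\cot\phi$ gives $\omega=2\KK/\sqrt\Lambda$, and we also have $W=2\KK'/(\pi\sqrt\Lambda)$. Hence
\begin{equation}\label{nomes}
q=\nome(1-B/A),\qquad\nome(\Lambda'/\Lambda)=e^{-\pi^2W/\omega}.
\end{equation}
When $s_0<0$, the substitution $\lambda=s^2-s_0^2$ gives, for either sign of $A-B$,
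\begin{equation}\label{Om}
t=q\,e^{\Omega/W},\qquad
\Omega=\omega-\omega'=\frac12\int_0^\infty\frac{d\lambda}{\sqrt{(\lambda+m_0^2)(\lambda+m_1^2)(\lambda+m_2^2)}} .
\end{equation}

We can now establish Theorem \ref{th4}.

\begin{proof}
Consider the connected domain $c>0$, $0<u<\rho(c)$. If $A=B$ at one of its points, then $m_2=-m_1<0$ there. So \eqref{nomes} and \eqref{Om} show that the right-hand side of \eqref{main} is real analytic on the whole domain. So is $Q$, by Theorem \ref{th2}, and the case $c=0$ follows by continuity. We may therefore assume that $c>1$ and that $u$ is small. Then $A-B=v(2m-v)>0$.

\smallskip
\emph{Parametrization of the curve $K=0$.}
We use the modulus $k^2=B/A$. The number $\eta=\omega'\sqrt A$ lies in $(0,2\KK)$, and
\[
\cn\eta=m_2/m_0,\qquad\dn\eta=m_1/m_0 .
\]
Let $\chi(y)=(\dn y-k\cn y)/k'$. This function is even, and elliptic of order $2$ with periods $4\KK$ and $4i\KK'$. It satisfies
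\[
\chi(y+2\KK)=1/\chi(y)=(\dn y+k\cn y)/k',\qquad\chi'=k\chi\sn .
\]
It has no pole in the strip $|\Re y|<\KK$ and has modulus $1$ on the boundary, so $|\chi|<1$ inside. The classical identity
\[
\dn\alpha\,\dn\beta\,\dn(\alpha-\beta)-k^2\cn\alpha\,\cn\beta\,\cn(\alpha-\beta)=k'^2
\]
says that $L\big(\chi(y+\frac\eta2),\chi(y-\frac\eta2)\big)=0$. At $y=0$ this forces $\chi(\frac\eta2)=z$, where $z>0$ is as in Proposition \ref{diag}. By \eqref{LK}, the functions
\[
X(y)=\frac{\chi(y+\frac\eta2)-z}{1-z\chi(y+\frac\eta2)},\qquad Y(y)=X(-y)
\]
satisfy $K(X,Y)=0$ with $x=-\sqrt u$.

We have $X(0)=0$ and $X'(0)=k\sn(\frac\eta2)\,z/(1-z^2)>0$. Moreover
\[
\sn^2\tfrac\eta2=\frac{1-\cn\eta}{1+\dn\eta}=\frac{1-m}{m_0+m_1},\qquad
\frac{4z^2}{(1-z^2)^2}=\frac v{m_0-m_1},
\]
and so $X'(0)=\sqrt{u/A}$.

\smallskip
\emph{The product $(X+bx)(Y+bx)$.}
Since $X(y+2\KK)=1/X(y)$, the poles of $X$ are $2\KK$ and $2\KK-\eta$. At the second one $Y$ is finite. As the coefficient of $X^2$ in $XYK$ is $-x(Y+bx)$, we have $Y=-bx$ there. The same holds with $X$ and $Y$ exchanged. So the even function $(X+bx)(Y+bx)$ has a single pole, which is double and located at $2\KK$. With $g=\pi/(2\KK')$, the Fourier expansion of $\wp$ gives
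\begin{equation}\label{wp}
(X+bx)(Y+bx)=\mathrm{const}-\frac Au\,\wp(y-2\KK)
=\mathrm{const}-\frac{Ag^2}u\sum_{n\geq1}\frac{n\cosh(ngy)}{\sinh(2\KK ng)} .
\end{equation}

\smallskip
\emph{Solution of the functional equation.}
Put $\tilde G(X)=G(X)+bxX+\frac12b^2u$, so that $\tilde G'(0)=x(Q+b)$. The function
\[
\psi(y)=\tilde G\Big(\frac{\chi(y)-z}{1-z\chi(y)}\Big)
\]
is even, $4i\KK'$-periodic and holomorphic for $|\Re y|<\KK$. So $\psi(y)=\sum_{n\geq0}\psi_n\cosh(ngy)$. For $|\Re y|<\KK-\frac\eta2$ we have $|X|,|Y|<1$, and \eqref{kernel} becomes
\[
\psi(y+\tfrac\eta2)+\psi(y-\tfrac\eta2)=(X+bx)(Y+bx).
\]
For $n\geq1$, the coefficient of $\cosh(ngy)$ in \eqref{wp} is thus $2\psi_n\cosh(ng\eta/2)$. It follows that
\[
x(Q+b)X'(0)=\psi'(\tfrac\eta2)=-\frac{Ag^3}{2u}\sum_{n\geq1}\frac{n^2\tanh(ng\eta/2)}{\sinh(2\KK ng)} .
\]
Since $xX'(0)=-u/\sqrt A$, $g\sqrt A=1/W$, $e^{-2\KK g}=q$ and $e^{-g\eta}=t$, this is \eqref{main}.
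\end{proof}

\begin{rem}
For $\frac12<c<1$, the curve $A=B$ is $u=(1-c)/(2(2-c)^2)$, and \eqref{main} shows that $Q=2-c$ on it. So the expression that gives the radius of convergence for $c<\frac12$ still has a meaning for $c>\frac12$.
\end{rem}

\section{Asymptotics of the coefficients}\label{sec5}

We use the transfer theorem \cite[Theorem VI.3]{FS}. It says that a function which is holomorphic for $|w|<1+\eta$, $|\arg(1-w)|<\frac{3\pi}4$, and is $O(|1-w|^\alpha)$ there, has coefficients $O(n^{-1-\alpha})$. The bound is uniform in any parameter for which the hypotheses are uniform. Throughout this section, $\eps=1-u/\rho(c)$.

\subsection{The case $c\neq\frac12$}
We need complex values of $c$ for Section \ref{sec6}. Near a real point $c_0\neq\frac12$, we extend $\rho$ and $p$ holomorphically by the formulas valid at $c_0$.

\begin{prop}\label{unif}
Let $c_0\geq0$ with $c_0\neq\frac12$. There are $\delta>0$ and a holomorphic function $\kappa$, with $\kappa(c_0)>0$, such that uniformly in a complex neighbourhood of $c_0$,
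\[
Q_n(c)=\kappa(c)\,\rho(c)^{-n}n^{-1-p(c)}\big(1+O(n^{-\delta})\big).
\]
\end{prop}

\begin{proof}
\emph{Local coordinates.}
We work near $(c_0,\rho(c_0))$. There $\Lambda=A$ if $c_0>\frac12$, and $\Lambda=B$ if $c_0<\frac12$. Let $\hat q=\nome(\Lambda'/\Lambda)$, and put $\tau=\hat q^{\,2}$ in the first case and $\tau=\hat q$ in the second.

We claim that $\omega$, $\omega'$ and $\tau$ are holomorphic in $(c,u)$, and that
\[
\tau=\gamma(c)\,\eps\,(1+O(\eps)),\qquad\gamma(c_0)>0 .
\]
If $c_0<\frac12$, this follows from Lemma \ref{real}, because $m$ and $v$ are holomorphic and $A$ has a simple zero.

If $c_0>\frac12$, then $D(s)=(s^2+m_0^2-m_2^2)(s^2+m_1^2-m_2^2)$ is symmetric in $m_0$ and $m_1$. By \eqref{sym}, its coefficients and $s_0$ are polynomials in $c$ and $u$, which settles $\omega$ and $\omega'$. Changing the sign of $R$ exchanges $m_0$ and $m_1$, and so replaces $k^2=B/A$ by $k^2/(k^2-1)$. By \eqref{nome}, $\hat q$ is an odd function of $R$ with a simple zero. As $R^2$ has a simple zero at $\eps=0$, the claim follows.

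Let $P=\omega/\omega'$. At $\eps=0$ we have $D=(s^2+\Lambda)^2$, so
\[
\omega=\pi/\sqrt\Lambda,\qquad\omega'=\arccos(s_0/m_0)/\sqrt\Lambda .
\]
By Lemma \ref{real}, $P=p(c)$ at $\eps=0$. Note that $p_0=p(c_0)>1$.

\smallskip
\emph{Poisson summation.}
Let $h=\omega/(\pi W)$, which is $\pi/\log(1/\hat q)$ by \eqref{nomes}. Put
\[
f_+(\xi)=\frac{\xi^2\tanh(\pi\xi/2P)}{\sinh\pi\xi},\qquad
f_-(\xi)=\frac{\xi^2\coth(\pi\xi/2P)}{\sinh\pi\xi}.
\]
Theorem \ref{th4} reads
\[
u^2(Q+b)=\frac{\pi^3h}{4\omega^3}\times
\begin{cases}
\sum_{n\in\mathbb Z}f_+(nh)&\text{if }c_0>\frac12,\\[2pt]
\sum_{n\text{ even}}f_+(nh)-\sum_{n\text{ odd}}f_-(nh)&\text{if }c_0<\frac12.
\end{cases}
\]
For $c$ near $c_0$ and small $\eps$ with $|\arg\eps|<\pi$, the arguments of $h$ and $P$ are small. So this formula continues $Q$ holomorphically to that region. Theorem \ref{th2} and compactness take care of the other values of $u$. Hence $Q(c,\rho(c)w)$ is holomorphic in a domain as in the transfer theorem, uniformly for $c$ near $c_0$.

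Apply Poisson's formula along the line $h\mathbb R$. The terms of frequency zero are holomorphic at $\eps=0$. In the others, put $\xi=is$, so that $e^{2\pi i\xi/h}=\hat q^{\,2s}$. Move the line to $\frac12+ih\mathbb R$ and sum the geometric series. This gives
\begin{equation}\label{mellin}
u^2(Q+b)=\text{holomorphic}+\frac{\pi^4}{\omega^3}\cdot\frac1{2\pi i}\int_{\frac12+ih\mathbb R}\frac{s^2\,\Phi(s)}{\sin\pi s}\,ds,
\end{equation}
where the line is oriented upwards and
\[
\Phi(s)=\begin{cases}
-\tan\big(\frac{\pi s}{2P}\big)\dfrac{\tau^s}{1-\tau^s}&\text{if }c_0>\frac12,\\[8pt]
-\frac12\tan\big(\frac{\pi s}{2P}\big)\dfrac{\tau^s}{1-\tau^s}
+\frac12\cot\big(\frac{\pi s}{2P}\big)\dfrac{\tau^s}{1+\tau^s}&\text{if }c_0<\frac12.
\end{cases}
\]
On a line $\alpha+ih\mathbb R$ with $\alpha$ real we have $|\tau^s|=|\tau|^\alpha$, and $1/\sin\pi s$ decays exponentially.

\smallskip
\emph{The first singular term.}
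Choose $0<\delta<\frac13$ such that $[p_0-2\delta,p_0+2\delta]$ lies in $(1,2p_0)$ and contains no integer except possibly $p_0$. Shrink the neighbourhood so that $|P-p_0|<\delta/2$.

Move the line in \eqref{mellin} to $\alpha=p_0+2\delta$. The new integral is $O(|\eps|^{p_0+2\delta})$, and the residues at the integers $j<p_0$ are holomorphic in $(c,u)$. The other poles crossed lie inside the circle $|s-p_0|=\delta$. On this circle we replace $u$, $\omega$ and $P$ by their values at $\eps=0$, and $\tau^s/(1\pm\tau^s)$ by $(\gamma\eps)^s$. The error is $O(|\eps|^{p_0-\delta+1})$. We obtain
\[
Q=\text{holomorphic}-\frac{\pi^4}{\rho^2\omega^3}\cdot\frac1{2\pi i}
\oint\frac{s^2\,\varphi(s)\,\gamma^s\eps^s}{\sin\pi s}\,ds+O(|\eps|^{p_0+2\delta}).
\]
Here the only pole of $\varphi$ inside the circle is a simple one at $s=p(c)$. Its residue is $jp(c)/\pi$, where $j=2$ if $c_0>\frac12$ and $j=1$ otherwise.

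Replace the holomorphic term by a Taylor polynomial in $\eps$, and apply the transfer theorem to the error. For the main term, use
\[
\frac{[u^n]\,\eps^s}{\sin\pi s}=-\rho^{-n}\,\frac{\Gamma(s+1)\Gamma(n-s)}{\pi\,n!}.
\]
For large $n$ this is holomorphic inside the circle, so only the residue at $p=p(c)$ remains, even when $p$ is an integer. This proves the proposition with
\begin{equation}\label{kappa}
\kappa(c)=\frac{j\,\pi^2p^3\,\Gamma(p+1)\,\gamma^p}{\rho^2\omega^3},
\end{equation}
where $\omega$ is taken at $\eps=0$.
\end{proof}

\begin{rem}
At $c=2$ we have $p=2$, $\omega=2\pi$ and $\gamma=\frac1{16}$, so $\kappa=4/\pi$. At $c=0$ we have $p=2$, $\omega=2\pi$ and $\gamma=\frac14$, so $\kappa=8/\pi$. These values agree with the two exact formulas quoted in the introduction.
\end{rem}

\subsection{The case $c=\frac12$}
Here $A$ and $B$ vanish together. The next statement completes the proof of Theorem \ref{th1}.

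\begin{prop}
There is $\kappa>0$ such that $Q_n(\frac12)\sim\kappa\,9^nn^{-7/4}$.
\end{prop}

\begin{proof}
We have $\eps=1-9u$ and $R^2=(1-u)\eps$, and
\[
A=\tfrac14(1+3u+R)(\eps+R),\qquad B=(1-3u)R .
\]
So $A/R$ and $B/R$ are holomorphic functions of $R$ near $0$, with values $\frac13$ and $\frac23$ at $R=0$. By \eqref{nomes}, $q$ is holomorphic in $R$, with value $q_0=\nome(-1)=-e^{-\pi}$. The function $\sqrt R\,W$ is holomorphic in $R$ and positive at $R=0$. The function $\Omega$ is holomorphic in $R$, because each $m_i^2$ tends to $\frac19$.

By \eqref{Om}, $t=q_0+O(\eps^{1/4})$. So \eqref{main} is a convergent series in $\eps^{1/4}$, of the form
\[
Q=\tfrac32+C\,\eps^{3/4}\sum_{n\geq1}\frac{n^2q_0^n}{(1+q_0^n)^2}+O(\eps),\qquad C>0 .
\]
The sum is negative: its first term is less than $-0.04$, and the others have total absolute value less than $0.01$. Since $\Gamma(-\frac34)<0$, the result follows from Theorem \ref{th2} and the transfer theorem.
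\end{proof}

\section{Positivity of the coefficients}\label{sec6}

Theorem \ref{th3} follows from the two propositions below. Small values of $k$ need a separate argument, because $\rho'(0)=0$. The positivity of the first odd coefficients comes from the variation of the exponent $p(c)$.

\subsection{The first coefficients}

\begin{prop}
There is $\delta_0>0$ such that, for large $n$, we have $[c^k]Q_n>0$ whenever $0\leq k\leq\delta_0n$.
\end{prop}

\begin{proof}
By Proposition \ref{unif} at $c_0=0$, the polynomial $Q_n$ has no zero in a fixed disc around $0$ when $n$ is large. In this disc,
\[
\log Q_n(c)=n\log8+n\sum_{j\geq1}(1-2^{1-j})\frac{c^j}j-(1+p(c))\log n+O(1).
\]
Write $cQ_n'/Q_n=\sum_{j\geq1}\beta_jc^j$. Since $p'(0)=-4/\pi$, Cauchy's inequalities give
\[
\beta_1=\tfrac4\pi\log n+O(1),\qquad\beta_2=\tfrac n2+O(\log n),\qquad\beta_3=\tfrac{3n}4+O(\log n),
\]
and $|\beta_j|\leq nM^j$ for some constant $M\geq1$. So $\beta_1>0$ and $\beta_2,\beta_3\geq n/3$ for large $n$. Choose $N$ such that $\sum_{i\geq1}M^{3+2i}N^{-i}\leq\frac1{12}$.

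Let $d_k=[c^k]Q_n$, with $d_k=0$ for $k<0$. Then $kd_k=\sum_j\beta_jd_{k-j}$. We show by induction that $d_k>0$ and $d_k\geq Nd_{k-2}$ for $0\leq k\leq n/(4N)$. This holds for $k=0$ and $k=1$. For $k\geq2$, the induction hypothesis bounds the terms with $j\geq4$ by those with $j=2$ or $j=3$, according to parity:
\[
kd_k\geq\tfrac n3(d_{k-2}+d_{k-3})-n\sum_{i\geq1}N^{-i}\big(M^{2+2i}d_{k-2}+M^{3+2i}d_{k-3}\big)\geq\tfrac n4\,d_{k-2}. \qedhere
\]
\end{proof}

\subsection{The bulk}
Let $\ell(r)=-r\rho'(r)/\rho(r)$, that is,
\[
\ell(r)=\frac{r^2}{(1-r)(2-r)}\quad\text{if }r<\tfrac12,\qquad
\ell(r)=\frac{\sqrt{2r}}{2+\sqrt{2r}}\quad\text{if }r>\tfrac12 .
\]
This function has a positive derivative. It maps $(0,\frac12)$ onto $(0,\frac13)$, and $(\frac12,\infty)$ onto $(\frac13,1)$.

\begin{prop}
Suppose that $k/n$ stays in a compact subset of $(0,\frac13)\cup(\frac13,1)$, and define $r$ by $\ell(r)=k/n$. Then, uniformly,
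\[
[c^k]Q_n\sim\frac{\kappa(r)\,\rho(r)^{-n}\,n^{-1-p(r)}}{r^k\sqrt{2\pi n\,r\ell'(r)}} .
\]
\end{prop}

\begin{proof}
Apply Cauchy's formula on the circle $c=re^{i\theta}$, and fix a small $\theta_0>0$. For $\theta_0\leq|\theta|\leq\pi$, Theorem \ref{th2} and compactness give $|Q_n(c)|=O\big((1-\eta)^n\rho(r)^{-n}\big)$ with $\eta>0$. So this arc is negligible.

For $|\theta|\leq\theta_0$, Proposition \ref{unif} gives
\[
\frac{Q_n(re^{i\theta})\,e^{-ik\theta}}{\kappa(r)\rho(r)^{-n}n^{-1-p(r)}}
=(1+o(1))\exp\Big(-\tfrac n2\,r\ell'(r)\,\theta^2+O\big(n|\theta|^3+|\theta|\log n\big)\Big).
\]
Put $\theta=y/\sqrt n$ and conclude by dominated convergence.
\end{proof}

\section{Concluding remarks}

Conjecture (C1) remains open. Theorem \ref{th3} says nothing about small $n$, and for large $n$ it leaves two ranges. The range $k=\frac n3+o(n)$ would require an expansion of \eqref{main} that is uniform near $c=\frac12$. The range $k=n-o(n)$ would require one that is uniform as $c\to\infty$.

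The proof of Theorem \ref{th2} suggests where the positivity comes from. If $\sigma\geq0$ and $\nu\in[-1,1]$ are numbers, the reciprocal of \eqref{nonzero} has nonnegative coefficients in $c$ and $u$. In the quarter plane they become operators that do not commute. This does no harm to invertibility, but we have not found a version of the argument that controls each coefficient.

\begin{thebibliography}{99}
\bibitem{AB} M. Albert and M. Bousquet-Mélou, Permutations sortable by two stacks in parallel and quarter plane walks, European J. Combin. 43 (2015); arXiv:1312.4487.
\bibitem{BBR} O. Bernardi, M. Bousquet-Mélou and K. Raschel, Counting quadrant walks via Tutte's invariant method, Comb. Theory 1 (2021).
\bibitem{DW} D. Denisov and V. Wachtel, Random walks in cones, Ann. Probab. 43 (2015).
\bibitem{EP} A. Elvey Price, Permutations sortable by deques and two stacks in parallel share the same growth rate, arXiv:1912.00056.
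\bibitem{EP2} A. Elvey Price, Counting lattice walks by winding angle, Sém. Lothar. Combin. 84B (2020).
\bibitem{EG} A. Elvey Price and A. J. Guttmann, Permutations sortable by deques and by two stacks in parallel, European J. Combin. 59 (2017); arXiv:1508.02273.
\bibitem{FIM} G. Fayolle, R. Iasnogorodski and V. Malyshev, Random Walks in the Quarter-Plane, Springer, 1999.
\bibitem{FS} P. Flajolet and R. Sedgewick, Analytic Combinatorics, Cambridge University Press, 2009.
\bibitem{JV} M. Josuat-Vergès, A $q$-enumeration of alternating permutations, European J. Combin. 31 (2010).
\bibitem{Ku} W. Kuszmaul, Signed enumeration of upper-right corners in path shuffles, arXiv:1510.00777.
\bibitem{Pe} J.-G. Penaud, Une preuve bijective d'une formule de Touchard-Riordan, Discrete Math. 139 (1995).
\bibitem{WW} E. T. Whittaker and G. N. Watson, A Course of Modern Analysis, 4th edition, Cambridge University Press, 1927.
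\end{thebibliography}

\end{document}
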